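# A short proof of the first Kac–Weisfeiler conjecture in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over an algebraically closed field of characteristic $p$, and put $m=\frac12(\dim\mathfrak g-\operatorname{ind}\mathfrak g)$. We prove that the largest dimension of a simple $\mathfrak g$-module is $p^m$ whenever $p>m+2$. This gives the theorem of Martin, Stewart and Topley with an explicit bound. The proof stays in characteristic $p$, uses no structure theory of Lie algebras, and comes down to comparing degrees on the two sides of one identity.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $\mathfrak g$ is a finite-dimensional restricted Lie algebra over $k$. Let $M(\mathfrak g)$ be the largest dimension of a simple $\mathfrak g$-module. Let
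$$2m=\dim\mathfrak g-\operatorname{ind}\mathfrak g$$
be the largest rank of the alternating forms $(x,y)\mapsto\chi([x,y])$, for $\chi\in\mathfrak g^*$. The first Kac–Weisfeiler conjecture (KW1) asserts that $M(\mathfrak g)=p^m$.

### Previous results

Weisfeiler and Kac [WK] proved KW1 for completely solvable $\mathfrak g$. Premet and Skryabin [PS] proved that $M(\mathfrak g)\ge p^m$ always holds, with equality if some linear form has a toral stabiliser.

Martin, Stewart and Topley [MST, Theorem 1.1] proved that for each $d$ there is a $p_0$ such that KW1 holds for all restricted subalgebras of $\mathfrak{gl}_d(k)$ when $p>p_0$. Their proof gives no explicit $p_0$. It combines four ingredients:

- the existence of solvable weak polarisations in all complex Lie algebras [Di, 1.12.17];
- a first-order encoding of that statement, transferred by the Lefschetz principle;
- the representation theory of solvable restricted Lie algebras;
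- the lower bound of [PS].

Tikaradze ([Ti] and the appendix to [MST]) gave a shorter argument using Rosenlicht's theorem, symmetrisation in characteristic zero, and [PS]. It treats the reductions modulo $p$ of one fixed algebraic Lie algebra, so it does not give the uniform theorem.

These are the simplest earlier proofs that I know. The full text of the recent related preprint [X] was not available to me, so this comparison does not cover it.

### What is new

**Theorem.** *We have $M(\mathfrak g)=p^{m+j}$ for an integer $j\ge0$ satisfying*
$$(p-2)\,j\le m .$$
*In particular, KW1 holds for $\mathfrak g$ whenever $p>m+2$.*

Since $2m\le\dim\mathfrak g$, the main theorem of [MST] follows at once.

**Corollary.** *If $p>\lfloor d^2/2\rfloor+2$, then KW1 holds for every restricted Lie subalgebra of $\mathfrak{gl}_d(k)$.*

The new contributions are the inequality $(p-2)j\le m$ and its proof. The proof uses none of the four ingredients above and needs no faithful representation. It also reproves the lower bound of [PS]. Beyond the Poincaré–Birkhoff–Witt (PBW) theorem and standard algebra, it quotes two classical facts, stated in §2. Both hold for every $p$ and predate the conjecture.

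The idea is as follows. A commutator in $U(\mathfrak g)$ always has degree at least one less than the product. Every symmetric invariant has a lift whose commutators lose at least $p$ degrees (Lemma 1). If KW1 fails, such lifts occur in a suitable system of generators for the division algebra of $U(\mathfrak g)$ over its centre. But the members of such a system lose at most two degrees on average (Lemma 3).

## 2. Notation and two classical facts

Fix a basis $x_1,\dots,x_n$ of $\mathfrak g$. Let $U=\bigcup_t U_t$ be the enveloping algebra with its PBW filtration, where $U_t=0$ for $t<0$. Let $Z$ be its centre, and let $S=\operatorname{gr}U=k[x_1,\dots,x_n]$. A nonzero $u\in U$ has a degree $\deg u\ge0$ and a symbol $\bar u\in S$. We put $\deg0=-\infty$.

For $x\in\mathfrak g$, the map $\operatorname{ad}x$ preserves each $U_t$. It induces a derivation $\delta_x$ of $S$, and hence of $F=\operatorname{Frac}S$. Write $S^{\mathfrak g}$ and $F^{\mathfrak g}$ for the common kernels of these derivations. The elements $x_i^p-x_i^{[p]}$ are central, so $U$ is a finite $Z$-module and
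$$k[x_1^p,\dots,x_n^p]\subseteq\operatorname{gr}Z\subseteq S^{\mathfrak g}. \tag{1}$$
With $E=\operatorname{Frac}(\operatorname{gr}Z)$, we obtain a tower of finite extensions
$$F^p\subseteq E\subseteq F^{\mathfrak g}\subseteq F .$$

A *$p$-basis* of an extension in this tower is a list $f_1,\dots,f_s$ such that the monomials $f_1^{\alpha_1}\cdots f_s^{\alpha_s}$, with $0\le\alpha_i<p$, form a linear basis. Every generating set contains a $p$-basis, because adjoining one element gives an extension of degree $1$ or $p$. Concatenating $p$-bases of successive extensions gives a $p$-basis.

Put $K=\operatorname{Frac}Z$ and $D=U\otimes_ZK$. Extend the degree to $D$ by $\deg(u/z)=\deg u-\deg z$. Then
$$\deg(uv)=\deg u+\deg v,\qquad \deg(u+v)\le\max(\deg u,\deg v)\qquad(u,v\in D).$$

**Fact A** (Zassenhaus [Za]). *The ring $Z$ is integrally closed, and $D$ is a central division algebra over $K$ of dimension $M(\mathfrak g)^2$.*

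Let $\operatorname{tr}\colon D\to K$ be the reduced trace, which becomes the matrix trace over an algebraic closure of $K$. The eigenvalues of an element of $U$ are integral over $Z$, so
$$\operatorname{tr}(U)\subseteq Z. \tag{2}$$
The form $\operatorname{tr}(uv)$ is nondegenerate. If $(b_i)$ and $(b_i^*)$ are dual bases of $D$ for this form, then
$$\sum_i b_i^*\,u\,b_i=\operatorname{tr}(u)\qquad(u\in D). \tag{3}$$
Indeed, the left side does not depend on the basis. After extending scalars we may use matrix units, for which the formula reads $\sum_{i,l}e_{li}\,u\,e_{il}=\operatorname{tr}(u)\cdot1$.

**Fact B** (Jacobson [Ja]). *Let $F$ be a field of characteristic $p$. Let $\mathcal L$ be a finite-dimensional $F$-space of derivations of $F$, closed under commutators and $p$th powers. Then $F$ has degree $p^{\dim_F\mathcal L}$ over the subfield killed by $\mathcal L$.*

We apply this to $\mathcal L=\sum_iF\delta_{x_i}$, which is closed under commutators. Closure under $p$th powers follows from $\delta_x^p=\delta_{x^{[p]}}$ and two standard identities:

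- $(f\delta)^p=f^p\delta^p+(f\delta)^{p-1}(f)\,\delta$, see [Ma, Theorem 25.5];
- $(\delta+\delta')^p-\delta^p-\delta'^p$ is a Lie polynomial in $\delta,\delta'$.

The dimension of $\mathcal L$ is the rank over $F$ of the matrix $([x_i,x_l])_{i,l}$. This is the largest rank of its specialisations $(\chi([x_i,x_l]))_{i,l}$, namely $2m$. Hence
$$[F:F^{\mathfrak g}]=p^{2m}. \tag{4}$$

## 3. Three lemmas

Call a nonzero element $a\in U$ *$N$-central* if
$$\deg[a,u]\le\deg a+\deg u-N\qquad\text{for all }u\in U.$$
By the Leibniz rule it suffices to check this for $u\in\mathfrak g$. Every nonzero element is $1$-central.

**Lemma 1.** *Every nonzero homogeneous $f\in S^{\mathfrak g}$ is the symbol of a $p$-central element.*

*Proof.* Choose a positive integer $q$ that is a primitive root modulo $p$. Let
$$\Psi\colon U\longrightarrow U^{\otimes q}\longrightarrow U$$
be the iterated coproduct followed by multiplication. Both maps respect the adjoint action, so $\Psi$ commutes with $\operatorname{ad}\mathfrak g$.

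For $y_1,\dots,y_l\in\mathfrak g$, the element $\Psi(y_1\cdots y_l)$ is a sum of $q^l$ rearrangements of $y_1\cdots y_l$. Therefore
$$(\Psi-q^l)\,U_l\subseteq U_{l-1}\qquad(l\in\mathbb Z),$$
where the powers of $q$ are taken in $k$. Let $t=\deg f$ and put
$$P=\prod_{i=1}^{p-2}\frac{\Psi-q^{t-i}}{q^t-q^{t-i}} .$$
The denominators are nonzero because $q$ has order $p-1$. Each factor induces the identity on $U_t/U_{t-1}$. Applying the factors in the order $i=1,2,\dots$ shows that $P(U_{t-1})\subseteq U_{t+1-p}$.

Take any $a_0\in U_t$ with symbol $f$, and set $a=P(a_0)$. Then $\bar a=f$. For $x\in\mathfrak g$, invariance of $f$ gives $[x,a_0]\in U_{t-1}$. Hence $[x,a]=P([x,a_0])\in U_{t+1-p}$, as required. ∎

The next lemma is a standard comparison of filtered and graded bases.

**Lemma 2.** *Suppose that the symbols of $b_1,\dots,b_r\in U$ form a basis of $F$ over $E$. Then $b_1,\dots,b_r$ form a basis of $D$ over $K$, and*
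$$\deg\sum_i z_ib_i=\max_i\,(\deg z_i+\deg b_i)\qquad(z_i\in K). \tag{5}$$

*Proof.* To prove (5), clear denominators so that all $z_i\in Z$. The symbols $\bar z_i\bar b_i$ of the terms of largest degree cannot cancel, since the $\bar b_i$ are independent over $E$. This proves (5), and with it linear independence.

To prove spanning, let $B=\sum_iZb_i$. By (1), $S$ is a finite $\operatorname{gr}Z$-module. Expressing its generators in the basis $(\bar b_i)$ and clearing denominators gives $hS\subseteq\operatorname{gr}B$ for some nonzero $h\in S$. We may take $h$ homogeneous, since $\operatorname{gr}B$ is graded. Consequently
$$\dim_k U_t/(B\cap U_t)\le\dim_k(S/hS)_{\le t}=O(t^{n-1}).$$
On the other hand, let $0\ne u\in U$. By (1),
$$\dim_k(Zu\cap U_t)=\dim_k(Z\cap U_{t-\deg u})$$
is at least a positive constant times $t^n$ for large $t$. So $Zu\cap B\neq0$, which means that $u\in\sum_iKb_i$. ∎

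**Lemma 3.** *Suppose that the symbols of $a_1,\dots,a_s\in U$ form a $p$-basis of $F$ over $E$, and that $a_i$ is $N_i$-central. Then*
$$N_1+\dots+N_s\le2s .$$

*Proof.* By Lemma 2, the monomials $b_\alpha=a_1^{\alpha_1}\cdots a_s^{\alpha_s}$, with $0\le\alpha_i<p$, form a basis of $D$ satisfying (5). Let $(b_\alpha^*)$ be the dual basis, and put $c=s(p-1)$. We first show that
$$\deg b_\alpha^*+\deg b_\alpha\le c\qquad\text{for all }\alpha. \tag{6}$$

Some $s$ of the generators $x_i$ also form a $p$-basis of $F$ over $E$. By Lemma 2, $U_c$ therefore spans $D$ over $K$. So we can choose $v\in U_c$ with $\operatorname{tr}(v)\ne0$, and (2) gives $\deg\operatorname{tr}(v)\ge0$.

The coefficient of $b_\alpha$ in any $u\in D$ is $\operatorname{tr}(b_\alpha^*u)$. For $u=(b_\alpha^*)^{-1}v$, this coefficient is $\operatorname{tr}(v)$. Thus (5) gives
$$\deg b_\alpha\le\deg\operatorname{tr}(v)+\deg b_\alpha\le\deg\big((b_\alpha^*)^{-1}v\big)\le c-\deg b_\alpha^*,$$
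which proves (6).

Now put
$$\Theta=(\operatorname{ad}a_1)^{p-1}\cdots(\operatorname{ad}a_s)^{p-1},\qquad \omega=(p-1,\dots,p-1).$$
Write each $\operatorname{ad}a_i$ as left multiplication minus right multiplication, and expand. This gives
$$\Theta(u)=\sum_\alpha b_\alpha\,u\,w_\alpha ,$$
where the $w_\alpha\in U$ do not depend on $u$, and $w_\omega=1$. By (3),
$$\sum_\beta b_\beta^*\,b_\omega^*\,\Theta(b_\beta)
=\sum_\alpha\Big(\sum_\beta b_\beta^*\,(b_\omega^*b_\alpha)\,b_\beta\Big)w_\alpha
=\sum_\alpha\operatorname{tr}(b_\omega^*b_\alpha)\,w_\alpha=1. \tag{7}$$

Since $a_i$ is $N_i$-central and $\deg b_\omega=(p-1)\sum_i\deg a_i$, we have
$$\deg\Theta(b_\beta)\le\deg b_\beta+\deg b_\omega-(p-1)\sum_iN_i .$$
Apply (6) to $\beta$ and to $\omega$. It follows that every term on the left of (7) has degree at most $2c-(p-1)\sum_iN_i$. The right side has degree $0$. Hence $(p-1)\sum_iN_i\le2c=2s(p-1)$. ∎

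## 4. Proof of the theorem

The field $F$ has an $E$-basis consisting of monomials in the $x_i$. So Fact A, Lemma 2 and (4) give
$$M(\mathfrak g)^2=[D:K]=[F:E]=p^{2m}\,[F^{\mathfrak g}:E].$$
The last factor is a power of $p$, and the left side is a square. Therefore $[F^{\mathfrak g}:E]=p^{2j}$ and $M(\mathfrak g)=p^{m+j}$ for an integer $j\ge0$.

The field $F^{\mathfrak g}$ is generated by homogeneous elements of $S^{\mathfrak g}$. Indeed, an invariant fraction $g/h$ is the quotient of the invariant polynomials $gh^{p-1}$ and $h^p$, and $S^{\mathfrak g}$ is graded. We may therefore choose a $p$-basis of $F^{\mathfrak g}$ over $E$ consisting of $2j$ homogeneous invariant polynomials. By Lemma 1, these are symbols of $p$-central elements.

Complete this list to a $p$-basis of $F$ over $E$ by adding $2m$ of the $x_i$, which are $1$-central. Lemma 3, with $s=2j+2m$, gives
$$2j\cdot p+2m\cdot1\le2\,(2j+2m).$$
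That is, $(p-2)j\le m$. If $p>m+2$, this forces $j=0$. ∎

**Remark.** The group scheme statement [MST, Theorem 1.2] also follows directly. Let $G$ be an affine group scheme over a commutative ring $R$, with $R[G]$ generated by $r$ elements. For any homomorphism $R\to k$, the restricted Lie algebra $\operatorname{Lie}(G_k)$ has dimension at most $r$. It therefore satisfies KW1 when $p>r/2+2$.

**Sources of the ideas.** Computing $M(\mathfrak g)$ from $\operatorname{gr}Z$ is also the strategy of [Ti], which quotes a version of Lemma 2. Comparing $U$ with $S$ through the coproduct in characteristic $p$ goes back to Mil'ner's work on this problem [Mi]. The map $\Psi$ is an Adams operation, and the use of its eigenspaces to decompose Hopf algebras is developed in [Pa]. Formula (3) is the defining property of the Goldman element [KMRT, §3.A].
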